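\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,dsfont,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{exm}{Example}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hL}{\hat{\mathcal{L}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ht}{{\mathcal{H}_2}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathds{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\LARGE\bf Near-Optimal Model Reduction of Directed Networks\\ by Soft Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

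\begin{abstract}
This paper derives a priori $\Ht$ error bounds for the structure-preserving reduction of Laplacian dynamics on weakly connected digraphs. Cheng and Scherpen showed that a clustering-based projection has a finite error only if it merges clusterable vertices, and such vertices need not exist. First, we remove this restriction by letting a vertex belong to several cells. Every order down to the number of leading components is then attained with a finite error. Next, for $k\le r$, we construct a network with at most $r$ vertices whose full-state error is at most $C\min\{\kappa,r\}\sqrt{r/(r+1-k)}$ times that of the best unstructured model of order $k$. Here $C$ is an absolute constant, and $\kappa$ is a sector constant that equals one for undirected graphs. A finer bound is given for systems with few outputs. Finally, lower bounds show that the factor $\min\{\kappa,r\}$ in the finer bound is optimal, and they determine the cost of clustering an undirected network up to an absolute constant.
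\end{abstract}

\section{Introduction}

Graph Laplacians govern consensus protocols, reaction kinetics and thermal networks. When the graph is large, it is useful to have a smaller model that is again a network. Balanced truncation and related methods \cite{Antoulas} are accurate, but their states do not represent groups of vertices. This has led to a large literature on reduction by graph clustering, surveyed in \cite{Survey}.

For weakly connected digraphs, the reference result is due to Cheng and Scherpen \cite[Theorem 5]{CS19}, see also \cite{CS20}. It states that the Petrov-Galerkin model of a clustering has a finite $\Ht$ error for all input and output matrices if and only if each cell consists of \emph{clusterable} vertices and the projection is weighted by the left kernel of the Laplacian. This leaves two difficulties. First, clusterable vertices must converge to a common value, so a network with two leaders may admit no reduction at all (Example~\ref{ex:leaders}). Second, the theorem does not say how large the error is. Even on an undirected path, every such projection can be far from optimal (Example~\ref{ex:path}).

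Several quantitative results are available. The estimates in \cite{Ishizaki,Gramians} and the recent $\mathcal H_\infty$ bounds in \cite{Leiter} certify a projection after it has been chosen. The a priori bounds in \cite{Jongsma} are based on almost equitable partitions, and in \cite{Weights,Sabbagh} the weights of a given clustered graph are optimized numerically. The closest work is that of Fornace and Lindsey \cite{FL}, who compress a \emph{reversible} Markov chain onto a set $S$ of states. For their structure-preserving model, they bound the nuclear norm of the error at time $t$ by $O(|S|/t)$ times a Nystr\"om error, which they control through the spectrum. To our knowledge, no earlier result bounds the $\Ht$ error of a reduced directed network by that of the best unstructured model.

This paper addresses both difficulties. Let $m$ be the number of leading components, and let $\ve_k$ be the smallest full-state $\Ht$ error of any linear system of order $k$. Theorem~\ref{thm:bounded} gives reduced networks of every order $r\ge m$ and bounds their errors by vertex dissimilarities, with no clusterability assumption. The main result, Theorem~\ref{thm:main}, shows that for $m\le k\le r$ some network with at most $r$ vertices has full-state error at most
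\[
C\min\{\kappa,r\}\sqrt{\frac{r}{r+1-k}}\;\ve_k .
\]
Thus an undirected network with $2k$ vertices matches the best unstructured model of order $k$ up to an absolute constant. For digraphs, the loss is bounded in terms of the reduced order alone, whatever the size and the edge weights of the original graph. One might hope for a constant loss in all cases, or at equal order. Theorem~\ref{thm:lower} disproves the first hope, and disproves the second for clustering.

Some ingredients are known. The reduced Laplacian is a rescaled Kron reduction \cite{Dorfler,Sugiyama}, and for reversible chains our model is the one in \cite{FL}, which is related to milestoning \cite{Schutte}. We sample vertices as the roots of a random spanning forest \cite{Wilson,AG}, as proposed for network coarse-graining in \cite{ACGM}. A trade-off of the form $r/(r+1-k)$ is familiar from column subset selection \cite{GS}. The main new tool is Lemma~\ref{lem:osc}, which limits the oscillations of a directed network in terms of the number of its slow modes.

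The paper has the following structure. Section~\ref{sec:net} introduces the network model and the unstructured benchmark. Section~\ref{sec:soft} constructs the reduced networks, and Section~\ref{sec:red} proves the main result. Lower bounds and examples are given in Section~\ref{sec:lower}, and Section~\ref{sec:con} concludes.

\textit{Notation:} The symbols $\one$, $\mathbf e_i$ and $\ii$ denote the vector of ones, the $i$-th unit vector and the imaginary unit. Inequalities between matrices are entrywise, and a matrix $X\ge0$ is stochastic if $X\one=\one$. We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$. The $\Ht$ norm of an unstable transfer matrix is $\infty$.

\section{Directed Network Systems}\label{sec:net}

\subsection{Network Model \& Vertex Weights}

Consider the system
\begin{equation}\label{sys}
\bm\Sigma:\quad \dot x=-\cL x+Fu,\qquad y=Hx,
\end{equation}
where $\cL\in\mathbb R^{n\times n}$ is the Laplacian of a weakly connected digraph, so that $\cL\one=0$ and $\cL_{ij}\le0$ for $i\ne j$. Put $G(s)=(sI+\cL)^{-1}$ and $\eta=HGF$. A \emph{leading strongly connected component} (LSCC) is a strongly connected component that is not influenced by any other vertex. There are $m\geq1$ of them. Their vertices are called \emph{leaders}, and the others \emph{followers}. Listing the leaders first, we write
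\begin{equation}\label{blocks}
\cL=\begin{bmatrix}\cL_\rL&0\\-B&\cL_\rF\end{bmatrix},\qquad
\cL_0=\begin{bmatrix}\cL_\rL&0\\0&\cL_\rF\end{bmatrix},
\end{equation}
where $B\ge0$, and $\cL_\rF$ is nonsingular with $\cL_\rF^{-1}\ge0$.

\begin{defn}\label{def:adm}
A positive vector $\mu\in\mathbb R^n$ is \textbf{admissible}, with coupling constant $\beta\in[0,1]$, if
\[
\mu_\rL^T\cL_\rL=0,\qquad \mu_\rF^T\cL_\rF\ge0,\qquad \mu_\rF^T\cL_\rF^{-1}B\le\beta\mu_\rL^T .
\]
\end{defn}

Admissible weights exist for every $\beta\in(0,1]$. Take a positive left null vector on each LSCC, and let $\mu_\rF^T$ be a small multiple of $\one^T\cL_\rF^{-1}$. The matrix $M=\mathsf{diag}(\mu)$ is then one of the balancing matrices of \cite{CS19}. For a strongly connected graph we take $\beta=0$, and for an undirected or balanced one also $M=I$.

From now on $\mu$ is fixed. The state space carries the inner product $\langle v,w\rangle=\sum_i\mu_iv_i\bar w_i$, while the input and output spaces are Euclidean. Adjoints $X^*$, singular values, operator norms $\|X\|$, Hilbert-Schmidt norms $\|X\|_\HS$ and $\Ht$ norms all refer to these inner products. For instance, $\|F\|=\|M^{1/2}F\|_2$ and $\|H\|=\|HM^{-1/2}\|_2$, and $\|\eta\|_\Ht$ is the usual norm. If $X$ maps a space with weights $\nu$ to one with weights $\mu$, then Jensen's inequality gives
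\begin{equation}\label{jensen}
X\ge0,\quad X\one\le\one,\quad \mu^TX\le c\,\nu^T\quad\Longrightarrow\quad\|X\|\le\sqrt c .
\end{equation}

\subsection{Sector Constant}

Let $A=\cL_0^*=M^{-1}\cL_0^TM$. Both $A$ and $\cL_0$ have nonpositive off-diagonal entries and nonnegative row sums. Hence, for $t\ge0$, the matrices $e^{-tA}$ and $(I+t\cL_0)^{-1}$ satisfy \eqref{jensen} with $\nu=\mu$ and $c=1$.

Add a ground vertex $0$, at which every vector has the value $v_0=0$. Put $c_{ij}=-\mu_iA_{ij}$ for $i\neq j$, $c_{i0}=\mu_i(A\one)_i$ and $c_{0j}=(\mu^TA)_j$. These edge weights are nonnegative and balanced, i.e., inflow equals outflow at every vertex. Therefore,
\begin{equation}\label{energy}
\mu_i(Av)_i=\sum_{j=0}^nc_{ij}(v_i-v_j),\qquad
\cE(v):=\Re\langle Av,v\rangle=\frac12\sum_{i,j=0}^nc_{ij}|v_i-v_j|^2 .
\end{equation}

\begin{defn}
The \textbf{sector constant} $\kappa$ is the least number in $[1,\infty)$ such that $|\Im\langle Av,v\rangle|\le\kappa\,\cE(v)$ for all $v\in\mathbb C^n$.
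\end{defn}

In particular, $\kappa=1$ for undirected graphs. The first statement below is a numerical range version of the eigenvalue bound of Dmitriev and Dynkin \cite{DD}.

\begin{lem}\label{lem:basic}
Let $G_0(s)=(sI+\cL_0)^{-1}$ and $\omega\in\mathbb R\setminus\{0\}$. Then:
\begin{enumerate}
\item $\kappa\le n$.
\item $G=\Psi G_0$, where $\|\Psi(\ii\omega)-I\|\le\sqrt\beta$ and $\|\Psi(\ii\omega)^{\pm1}\|\le2$.
\item $\|\omega G_0(\ii\omega)\|\le\sqrt2\,\kappa$. Moreover, if $f=(A-\ii\omega I)v$, then
\begin{equation}\label{sector}
\|v\|^2\le\frac{\|f\|^2}{\omega^2}+\frac{2\kappa\,\cE(v)}{|\omega|}.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
Balanced weights are a nonnegative combination of directed cycles of lengths $\ell\le n+1$. On one cycle, the form $\sum(v_i-v_j)\bar v_i$ is diagonal in the Fourier basis, with eigenvalues $1-e^{2\pi\ii l/\ell}$. Its imaginary part is thus at most $\cot(\pi/\ell)\le n$ times its real part in modulus. This proves 1).

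By \eqref{blocks}, $G=\Psi G_0$ with
\[
\Psi=\begin{bmatrix}I&0\\\Theta&I\end{bmatrix},\qquad \Theta(s)=\int_0^\infty e^{-st}e^{-t\cL_\rF}B\dd t .
\]
Entrywise, $|\Theta(\ii\omega)|\le\Theta(0)=\cL_\rF^{-1}B$, and $\Theta(0)$ is stochastic. Now 2) follows from \eqref{jensen} and $\Psi^{-1}=2I-\Psi$.

For 3), note that $\cE(v)=\Re\langle f,v\rangle$ and $|\omega|\|v\|^2\le|\Im\langle f,v\rangle|+\kappa\cE(v)$. The right-hand side is at most $\sqrt{1+\kappa^2}\|f\|\|v\|$, which gives the first claim. It is also at most $\|f\|\|v\|+\kappa\cE(v)$, which gives \eqref{sector} by Young's inequality.
\end{proof}

The proof uses only the form \eqref{blocks} and Definition~\ref{def:adm}. Hence the lemma will also apply to the reduced networks.

\subsection{Unstructured Benchmark}

Let $\ve_k$ be the infimum of the \emph{full-state error} $\|G-\Gamma\|_\Ht$ over all strictly proper transfer matrices $\Gamma$ of order at most $k$. No structure is imposed on $\Gamma$. The residue $\mathcal J=\lim_{t\to\infty}e^{-t\cL}$ of $G$ at zero has rank $m$, so $\ve_k$ is finite exactly when $k\ge m$. For an undirected graph with eigenvalues $0=\lambda_1<\lambda_2\le\dots\le\lambda_n$,
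\begin{equation}\label{undirected}
\ve_k^2=\sum_{j>k}\frac1{2\lambda_j}.
\end{equation}
Indeed, modal truncation attains this value, and the Eckart-Young theorem applied to $e^{-t\cL}$ shows that it is optimal. For digraphs we use the following estimates.

\begin{lem}\label{lem:bench}
Let $\sigma_1\le\dots\le\sigma_n$ be the singular values of $\cL_0$. For $m\le k<n$ and $\tau>0$,
\[
\sum_{j>k}\frac1{\sigma_j}\le4\pi\ve_k^2,\qquad \int_0^\tau\|e^{-tA}\|_\HS^2\dd t\le2k\tau+\ve_k^2 .
\]
\end{lem}
\begin{proof}
Let $\Gamma$ have order at most $k$, so that its values and its impulse response $\gamma(t)$ have rank at most $k$. The $j$-th largest singular value of $G_0(\ii\omega)$ is at least $(|\omega|+\sigma_j)^{-1}$. By Lemma~\ref{lem:basic} and the Eckart-Young theorem, at $s=\ii\omega$,
\[
\|G-\Gamma\|_\HS^2\ge\tfrac14\|G_0-\Psi^{-1}\Gamma\|_\HS^2\ge\tfrac14\sum_{j>k}(|\omega|+\sigma_j)^{-2}.
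\]
Integration against $\mathrm d\omega/2\pi$ gives the first estimate.

Deleting the off-diagonal blocks turns $e^{-t\cL}$ into the contraction $e^{-t\cL_0}$, and $\gamma(t)$ into a matrix of rank at most $2k$. It does not increase their distance. Hence $\|e^{-tA}\|_\HS^2\le2k+\|e^{-t\cL}-\gamma(t)\|_\HS^2$, and the second estimate follows.
\end{proof}

\section{Soft Clustering}\label{sec:soft}

\subsection{Reduced Network}

\begin{defn}
A \textbf{root set} is a set $S$ of vertices that meets every LSCC. Let $R\in\mathbb R^{|S|\times n}$ be the restriction to $S$. The \textbf{membership matrix} $T\in\mathbb R^{n\times|S|}$ is defined by $RT=I$ and $\mathbf e_i^T\cL T=0$ for $i\notin S$.
\end{defn}

Let $\bar S$ be the complement of $S$. The principal submatrix $\cL_{\bar S\bar S}$ is nonsingular exactly when $S$ is a root set, and its inverse is then nonnegative. Thus $T$ is well defined and stochastic. The entry $T_{ia}$ is the probability that the random walk with generator $-\cL$, started at $i$, enters $S$ at $a$. We write
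\[
T=T_0+T_1,\qquad T_0=\begin{bmatrix}T_{\rL\rL}&0\\0&T_{\rF\rF}\end{bmatrix},\qquad T_1=\begin{bmatrix}0&0\\T_{\rF\rL}&0\end{bmatrix}.
\]
The reduced state space is given the positive weights $d=T_0^T\mu$. With $D=\mathsf{diag}(d)$, the matrix $W:=T_0^*=D^{-1}T_0^TM$ is stochastic, and $\|W\|=\|T_0\|\le1$ by \eqref{jensen}. The reduced network is
\begin{equation}\label{sysr}
\hat{\bm\Sigma}:\quad\dot z=-\hL z+WFu,\qquad\hat y=HTz,\qquad\hL:=W\cL T,
\end{equation}
with transfer matrix $\hat\eta=HT\hat GWF$, where $\hat G(s)=(sI+\hL)^{-1}$. If $T=T_0$ is the characteristic matrix $\Pi$ of a clustering, then $W=(\Pi^TM\Pi)^{-1}\Pi^TM$, and \eqref{sysr} is the model of \cite{CS19}. In general $WT\ne I$, so \eqref{sysr} is not a projection. Hats will mark the objects of Section~\ref{sec:net} that belong to $\hL$.

\begin{lem}\label{lem:red}
The matrix $\hL$ is a Laplacian of the form \eqref{blocks}, and $d$ is admissible for it with the same $\beta$. Moreover, $\mu^TT_1\le\beta d^T$ and $\hat\kappa\le\min\{\kappa,|S|\}$. With $Y:=R^*=M^{-1}R^TD$,
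\begin{equation}\label{inter}
\cL T=Y\hL .
\end{equation}
\end{lem}
\begin{proof}
We have $\cL T=R^T\Lambda$ with $\Lambda=R\cL T$. The matrix $\Lambda$ is block lower triangular, has nonpositive off-diagonal entries and satisfies $\Lambda\one=0$. Since $RT_0=I$, we get $\hL=D^{-1}(RMR^T)\Lambda$. This is a Laplacian, and \eqref{inter} holds. The blocks of \eqref{inter} read
\[
\cL_0T_0=Y\hL_0,\qquad \cL_\rF T_{\rF\rL}-BT_{\rL\rL}=-Y_\rF\hat B .
\]
The first equation contains $\cL_\rF T_{\rF\rF}=Y_\rF\hL_\rF$, whose left-hand side is injective. Hence $\hL_\rF$ is nonsingular, and its inverse is nonnegative as the limit of $(\epsilon I+\hL_\rF)^{-1}\geq0$. Since $\mu^TY=d^T$, we also obtain $d^T\hL_0=\mu^T\cL_0T_0$. This gives the first two conditions of Definition~\ref{def:adm}.

The second equation now becomes $T_{\rF\rL}+T_{\rF\rF}\hL_\rF^{-1}\hat B=\cL_\rF^{-1}BT_{\rL\rL}$. Multiplying by $\mu_\rF^T$ yields
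\[
\mu_\rF^TT_{\rF\rL}+d_\rF^T\hL_\rF^{-1}\hat B\le\beta\mu_\rL^TT_{\rL\rL}=\beta d_\rL^T .
\]
Both terms on the left are nonnegative. This proves the third condition and the bound on $\mu^TT_1$.

Finally, $T_0^*Y=I$ gives $\langle\hL_0z,z\rangle=\langle\cL_0T_0z,T_0z\rangle$, so $\hat\kappa\le\kappa$. Lemma~\ref{lem:basic} gives $\hat\kappa\le|S|$.
\end{proof}

Two roots are adjacent in the reduced graph if a directed path joins them without passing through another root. The reduced graph may therefore be denser than the original one, and it need not be weakly connected.

\subsection{Dissimilarity \& Bounded Error}

Following \cite{CS19}, the output dissimilarity of two vertices is $\cD^O_{ia}=\|HG(s)M^{-1}(\mathbf e_i-\mathbf e_a)\|_\Ht$. We include the ground vertex by setting $\mathbf e_0=0$, and define
\[
\cD(S)^2=\sum_{i=1}^n\mu_i\Big[\sum_{a\in S}(T_0)_{ia}(\cD^O_{ia})^2+(T_1\one)_i(\cD^O_{i0})^2\Big].
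\]

\begin{thm}\label{thm:bounded}
For every root set $S$ and all $F$ and $H$,
\begin{equation}\label{bound1}
\|\eta-\hat\eta\|_\Ht\le5\min\{\kappa,|S|\}\,\|F\|\,\cD(S)<\infty .
\end{equation}
Hence, for each $m\le r\le n$, some network with $r$ vertices has a finite error for all $F$ and $H$. No linear system of order less than $m$ has a finite full-state error.
\end{thm}
\begin{proof}
By \eqref{inter}, $(sI+\cL)T=Y(sI+\hL)+s(T-Y)$. Multiplying by $G$ on the left and by $\hat GW$ on the right gives
\begin{equation}\label{error}
G-T\hat GW=G\Delta,\qquad\Delta(s):=(I-YW)-(T-Y)\,s\hat G(s)W .
\end{equation}
For $v\in\mathbb C^n$, let
\[
V_S(v)=\sum_i\mu_i\sum_a(T_0)_{ia}|v_i-v_a|^2+\sum_i\mu_i(T_1\one)_i|v_i|^2 .
\]
Since $T$ is stochastic, Jensen's inequality gives
\begin{equation}\label{first}
\|(I-YW)^*v\|^2=\|v-T_0Rv\|^2\le V_S(v).
\end{equation}
Next, $(T-Y)^*=(W-R)+T_1^*$. Since $W$ is stochastic, $\|(W-R)v\|^2$ is at most the first sum in $V_S(v)$. By the Cauchy-Schwarz inequality and $\mu^TT_1\le d^T$, the term $\|T_1^*v\|^2$ is at most the second sum. Thus $\|(T-Y)^*v\|^2\le2V_S(v)$. Lemma~\ref{lem:basic}, applied to $\hL$, gives $\|\omega\hat G(\ii\omega)\|\le2\sqrt2\,\hat\kappa$. Altogether,
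\begin{equation}\label{key}
\|\Delta(\ii\omega)^*v\|\le(1+4\hat\kappa)V_S(v)^{1/2}\le5\hat\kappa\,V_S(v)^{1/2}.
\end{equation}

Apply \eqref{key} to each column $v$ of $G(\ii\omega)^*H^*$. The $i$-th row of this matrix is the conjugate transpose of $HG(\ii\omega)M^{-1}\mathbf e_i$. Summing the squares and integrating over $\omega$ gives the first inequality in \eqref{bound1}. Here, square integrability excludes a pole at zero, the only possible unstable pole.

The vector $\mathcal JM^{-1}\mathbf e_i$ vanishes for a follower $i$, and for a leader it depends only on the LSCC of $i$. If $(T_0)_{ia}>0$, then $i$ and $a$ lie in the same LSCC or are both followers. If $(T_1\one)_i>0$, then $i$ is a follower. Hence $\cD(S)<\infty$. The last claim holds because $\mathsf{rank}(\mathcal J)=m$.
\end{proof}

\begin{exm}\label{ex:leaders}
Let the vertices $1$ and $n$ be leaders, and let $\dot x_i=x_{i-1}-2x_i+x_{i+1}$ for $1<i<n$. The vector $(1,2,\dots,n)^T$ lies in $\mathsf{ker}(\cL)$. No two vertices are clusterable, so \cite[Theorem 5]{CS19} allows no reduction. Theorem~\ref{thm:bounded} gives every order $r\ge2$, and $\kappa=1$ if the follower weights are constant.
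\end{exm}

\section{Model Reduction}\label{sec:Reduction}\label{sec:red}

We now select the root set. Throughout this section,
\[
m\le k\le r<n,\qquad\rho:=\min\{\kappa,r\}.
\]

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every weakly connected digraph with admissible weights.
\begin{enumerate}
\item There is a root set with $|S|\le r$ such that, for all $F$ and $H$,
\begin{equation}\label{main1}
\|\eta-\hat\eta\|_\Ht\le C\rho\,\sqrt{\frac r{r+1-k}}\;\|H\|\,\|F\|\,\ve_k .
\end{equation}
\item Let $\beta\le1/r$. For every $H$, there is a root set with $|S|\le r$ such that, for all $F$,
\begin{equation}\label{main2}
\|\eta-\hat\eta\|_\Ht\le\frac{C\rho}{\sqrt{r+1-k}}\;\|H\|_\HS\,\|F\|\,\ve_k .
\end{equation}
\end{enumerate}
\end{thm}

The condition $\beta\le1/r$ is void for strongly connected graphs. Otherwise it is met by scaling the follower weights.

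The proof uses the time scale $\tau$ and the cutoff frequency $\omega_0$ given by
\[
\tau=\frac{20\pi\,\ve_k^2}{r+1-k},\qquad\omega_0=\frac1{\rho\tau}.
\]
By Lemma~\ref{lem:bench}, $\tau>0$ and
\begin{equation}\label{tau}
\frac1\tau\sum_{j>k}\frac1{\sigma_j}\le\frac{r+1-k}5,\qquad\int_0^\tau\|e^{-tA}\|_\HS^2\dd t\le3r\tau .
\end{equation}
Below $\omega_0$ we will use the identity \eqref{error}. Above $\omega_0$ we will show that the responses of both networks are small.

\subsection{Random Root Sets}

Choose $S$ at random, with
\begin{equation}\label{law}
\mathbb P(S)=\frac{\tau^{|\bar S|}\det\cL_{\bar S\bar S}}{\det(I+\tau\cL)} .
\end{equation}
These numbers sum to one and are positive exactly on the root sets. They do not change if $\cL$ is replaced by $\cL_0$. This is the law of the roots of a random spanning forest \cite{Wilson,AG}. The first identity below is known for irreducible Laplacians and is used for graph interpolation in \cite{Pilavci}. We give a proof that covers the present case.

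\begin{lem}\label{lem:random}
We have $\E[T_0R]=Q:=(I+\tau\cL_0)^{-1}$ and $\mathbb P(|S|\le r)\ge1/2$. For every $v$, with $w=(I+\tau A)^{-1}v$,
\begin{equation}\label{EV}
\E\,V_S(v)\le2\tau\cE(w)+2\tau^2\|Aw\|^2 .
\end{equation}
\end{lem}
\begin{proof}
Let $Z_S$ have the rows $\mathbf e_i^T$ for $i\in S$ and $\tau\mathbf e_i^T\cL_0$ for $i\notin S$. Then $\det Z_S$ is the numerator in \eqref{law}. Fix a vector $b$ and an index $j$, and let $Z_S'$ be $Z_S$ with its $j$-th column replaced by $R^TRb$.

For a root set, $Z_ST_0Rb=R^TRb$, so Cramer's rule gives $\det Z_S'=(T_0Rb)_j\det Z_S$. If $S$ misses an LSCC, then the rows of $Z_S'$ in that LSCC are linearly dependent, and $\det Z_S'=0$. By multilinearity in the rows, $\sum_S\det Z_S'$ is the determinant of $I+\tau\cL_0$ with its $j$-th column replaced by $b$. This equals $(Qb)_j\det(I+\tau\cL_0)$, which proves $\E[T_0R]=Q$.

Since $\cE\ge0$, we have $\|(I+\tau\cL_0)v\|^2\ge\|v\|^2+\tau^2\|\cL_0v\|^2$. Thus the $j$-th largest singular value $q_j$ of $Q$ is at most $\min\{1,(\tau\sigma_j)^{-1}\}$. Weyl's inequality $|\det(I+4Q)|\le\prod_j(1+4q_j)$ and \eqref{tau} give
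\[
\E\,5^{|S|}=\frac{\det(5I+\tau\cL_0)}{\det(I+\tau\cL_0)}=\det(I+4Q)\le5^k\,e^{4(r+1-k)/5}.
\]
By Markov's inequality, $\mathbb P(|S|\ge r+1)\le(e^{4/5}/5)^{r+1-k}<1/2$.

Finally, $T_1\one=\one-T_0\one$ and $\mu^TQ\le\mu^T$. Expanding the squares therefore gives
\[
\E\,V_S(v)=\|v\|^2-2\Re\langle Qv,v\rangle+\sum_j(\mu^TQ)_j|v_j|^2\le2\Re\langle(I-Q^*)v,v\rangle .
\]
Since $v=w+\tau Aw$ and $(I-Q^*)v=\tau Aw$, this is \eqref{EV}.
\end{proof}

\subsection{Oscillations of Directed Networks}

The constant $\kappa$ may be of order $n$. The next lemma replaces it by $r$ in \eqref{sector}, at the cost of one more term. The idea is that a weakly damped oscillation spreads its phase evenly around the circle. Cutting it into phase windows then produces more slowly decaying vectors than \eqref{tau} allows. Put
\[
P=e^{-\tau A},\qquad\delta(v)=\|v\|^2-\|Pv\|^2\ge0 .
\]

\begin{lem}\label{lem:osc}
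If $\omega\ne0$ and $f=(A-\ii\omega I)v$, then
\begin{equation}\label{osc}
\|v\|^2\lesssim\frac{\|f\|^2}{\omega^2}+\frac{\rho\,\cE(v)}{|\omega|}+\rho^2\delta(v).
\end{equation}
\end{lem}
\begin{proof}
If $\rho=\kappa$, this follows from \eqref{sector}. Let $\rho=r$ and $N=3r$. Since $\|e^{-tA}\|_\HS$ is nonincreasing, \eqref{tau} gives $\|P\|_\HS^2\le N$.

\textit{Phase windows:} For $l=1,\dots,4N$, let $\vartheta_l=l\pi/(2N)$. On the circle, define $\chi_l(\vartheta)=\cos N(\vartheta-\vartheta_l)$ for $|\vartheta-\vartheta_l|\le\pi/(2N)$, and $\chi_l=0$ elsewhere. Then $\sum_l\chi_l^2=1$, and almost everywhere $\sum_l\chi_l\chi_l'=0$ and $\sum_l(\chi_l')^2=N^2$. Hence the map $z\mapsto(|z|\chi_l(\arg z))_l$ from $\mathbb C$ to $\mathbb R^{4N}$ preserves norms and is $N$-Lipschitz. Let $\varphi_l\in\mathbb R^n$ have the entries $|v_i|\chi_l(\arg v_i)$.

With $P_{i0}=1-(P\one)_i$, every vector $w$ satisfies
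\[
\delta(w)=\frac12\sum_{i=1}^n\mu_i\sum_{j,j'=0}^nP_{ij}P_{ij'}|w_j-w_{j'}|^2+\sum_{j=1}^n(\mu-P^T\mu)_j|w_j|^2 .
\]
All coefficients are nonnegative, so $\sum_l\delta(\varphi_l)\le N^2\delta(v)$.

Let $p_l=\|P\varphi_l\|^2/\|\varphi_l\|^2\in[0,1]$, with $p_l=0$ if $\varphi_l=0$. The vectors $\varphi_l$ with even $l$ have disjoint supports, and so do those with odd $l$. Thus $\sum_lp_l\le2\|P\|_\HS^2\le2N$. The function $b=\sum_lp_l\chi_l^2$ therefore satisfies $0\le b\le1$ and $|b'|\le N$, and its mean is $\bar b=\sum_lp_l/(4N)\le1/2$. Moreover,
\[
\sum_i\mu_i|v_i|^2b(\arg v_i)=\sum_l\|P\varphi_l\|^2\ge\|v\|^2-N^2\delta(v).
\]
Consequently,
\begin{equation}\label{windows}
X:=\sum_i\mu_i|v_i|^2\big(b(\arg v_i)-\bar b\big)\ge\tfrac12\|v\|^2-N^2\delta(v).
\end{equation}

\textit{Spreading of the phase:} Let $\gamma$ be the periodic function with $\gamma'=b-\bar b$ and $\gamma(0)=0$, so that $|\gamma|\le\pi$. On $\mathbb C=\mathbb R^2$, define $g(z)=|z|^2\gamma(\arg z)$. Then $|\nabla g(z)|\le7|z|$ and
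\[
\nabla g(z)\cdot(\ii z)=|z|^2\big(b(\arg z)-\bar b\big).
\]
For $z\neq0$, the Hessian of $g$ in the polar frame is $\left[\begin{smallmatrix}2\gamma&\gamma'\\\gamma'&2\gamma+\gamma''\end{smallmatrix}\right]$, with norm at most $2\pi+1+N\le9N$. Hence $\nabla g$ is $9N$-Lipschitz.

The weights $c_{ij}$ are balanced, so $\sum_{i,j=0}^nc_{ij}(g(v_j)-g(v_i))=0$. Expand each difference around $v_i$, and use \eqref{energy} and $\nabla g(0)=0$. This gives
\[
\Big|\sum_i\mu_i\nabla g(v_i)\cdot(Av)_i\Big|\le9N\cE(v).
\]
Substituting $Av=\ii\omega v+f$ yields $|\omega X|\le7\|v\|\|f\|+9N\cE(v)$. Together with \eqref{windows} and Young's inequality, we obtain
\[
\|v\|^2\le196\frac{\|f\|^2}{\omega^2}+36\frac{N\cE(v)}{|\omega|}+4N^2\delta(v).\qedhere
\]
\end{proof}

For a vector $f$, let $v_f(\omega)=G_0(\ii\omega)^*f=(A-\ii\omega I)^{-1}f$ and $\Phi(f)=\int_0^\tau\|e^{-tA}f\|^2\dd t$.

\begin{lem}\label{lem:freq}
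For every $f$,
\[
\int_{|\omega|>\omega_0}\|v_f\|^2\dd\omega\lesssim\rho^2\Phi(f),\qquad\int_{|\omega|\le\omega_0}\E\,V_S(v_f)\dd\omega\lesssim\Phi(f).
\]
If $|S|\le r$, then every reduced vector $z$ satisfies
\begin{equation}\label{redhigh}
\int_{|\omega|>\omega_0}\|\hat G_0(\ii\omega)^*z\|^2\dd\omega\lesssim\rho^2\tau\|z\|^2 .
\end{equation}
\end{lem}
\begin{proof}
Since $\cE\ge0$, we have $\mathsf{ker}(A)=\mathsf{ker}(A^*)$. Both this space and its orthogonal complement are invariant under $A$. The forms $\cE$ and $\delta$ depend only on the component in the complement, on which $-A$ is Hurwitz. Plancherel's theorem therefore gives
\begin{equation}\label{planch}
\begin{split}
\int_{\mathbb R}\cE(v_f)\dd\omega&=2\pi\int_0^\infty\cE(e^{-tA}f)\dd t\le\pi\|f\|^2,\\
\int_{\mathbb R}\delta(v_f)\dd\omega&=2\pi\int_0^\infty\delta(e^{-tA}f)\dd t\le2\pi\tau\|f\|^2 .
\end{split}
\end{equation}
Integrating \eqref{osc} over $|\omega|>\omega_0$, we obtain
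\begin{equation}\label{high}
\int_{|\omega|>\omega_0}\|v_f\|^2\dd\omega\lesssim\Big(\frac1{\omega_0}+\frac\rho{\omega_0}+\rho^2\tau\Big)\|f\|^2\lesssim\rho^2\tau\|f\|^2 .
\end{equation}
The same computation for $\hL$, with \eqref{sector} and $\hat\kappa\le\rho$, proves \eqref{redhigh}.

Now write
\[
v_f(\omega)=\int_0^\tau e^{\ii\omega t}e^{-tA}f\dd t+e^{\ii\omega\tau}v_{Pf}(\omega).
\]
The first term has squared $L^2$ norm $2\pi\Phi(f)$. For the second, use \eqref{high} and $\tau\|Pf\|^2\le\Phi(f)$. This proves the first claim.

For the second claim, let $h=(I+\tau A)^{-1}f=\tau^{-1}\int_0^\infty e^{-t/\tau}e^{-tA}f\dd t$. Since $\|e^{-tA}f\|$ is nonincreasing, Jensen's inequality gives $\tau\|h\|^2\le\Phi(f)\sum_{j\ge0}e^{-j}\le2\Phi(f)$. In \eqref{EV} with $v=v_f$, we have $w=v_h$ and $Aw=h+\ii\omega v_h$. For $|\omega|\le\omega_0$, Lemma~\ref{lem:osc} then gives
\[
\E\,V_S(v_f)\lesssim\tau\cE(v_h)+\tau^2\|h\|^2+\tau^2\omega^2\|v_h\|^2\lesssim\tau\cE(v_h)+\tau^2\|h\|^2+\delta(v_h).
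\]
By \eqref{planch} and $\omega_0\le1/\tau$, the integral over $|\omega|\le\omega_0$ is $\lesssim\tau\|h\|^2\lesssim\Phi(f)$.
\end{proof}

\subsection{Error Bound \& Clustering Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For an output matrix $K$, put $\zeta(K)=\min\{\|K\|_\HS^2,\,r\|K\|^2\}$. Let $\E'$ denote expectation conditional on $|S|\le r$. By Lemma~\ref{lem:random}, $\E'\le2\E$ on nonnegative variables. We claim that
\begin{equation}\label{claim}
\E'\|H(G-T\hat GW)\|_\Ht^2\lesssim\rho^2\tau\big(\zeta(H)+\beta r\|H\|^2\big).
\end{equation}

Let $f$ run over the columns of $K^*$. Contractivity and \eqref{tau} give
\[
\sum_f\Phi(f)=\int_0^\tau\|e^{-tA}K^*\|_\HS^2\dd t\le3\tau\zeta(K).
\]
Hence \eqref{key} and Lemma~\ref{lem:freq} imply
\[
\E'\int_{|\omega|\le\omega_0}\|KG_0\Delta\|_\HS^2\dd\omega+\int_{|\omega|>\omega_0}\|KG_0\|_\HS^2\dd\omega\lesssim\rho^2\tau\zeta(K).
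\]
Apply this with $K=H$ and with the isometry $K=M^{1/2}$, for which $\zeta(K)=r$. Since $HG=HG_0+H(\Psi-I)G_0$ and $\|\Psi-I\|\le\sqrt\beta$, the right-hand side of \eqref{claim} bounds both
\[
\E'\int_{|\omega|\le\omega_0}\|HG\Delta\|_\HS^2\dd\omega\qquad\text{and}\qquad\int_{|\omega|>\omega_0}\|HG\|_\HS^2\dd\omega .
\]

By \eqref{error} and $\|W\|\le1$, it remains to bound $HT\hat G$ for $|\omega|>\omega_0$. We have
\[
HT\hat G=HT_0\hat G_0+H\big(T_0(\hat\Psi-I)+T_1\hat\Psi\big)\hat G_0 .
\]
By Lemmas~\ref{lem:basic} and \ref{lem:red} and \eqref{jensen}, the matrix in parentheses has norm at most $3\sqrt\beta$. Also $\|HT_0\|_\HS^2\le\zeta(H)$, because $T_0$ is a contraction of rank at most $r$. By \eqref{redhigh}, the two terms contribute $\lesssim\rho^2\tau\zeta(H)$ and $\lesssim\rho^2\tau\beta r\|H\|^2$, respectively. This proves \eqref{claim}.

Taking $H=M^{1/2}$ in \eqref{claim}, we find a root set with $|S|\le r$ and $\|G-T\hat GW\|_\Ht^2\lesssim\rho^2r\tau$. This gives \eqref{main1} for all $F$ and $H$. If $\beta\le1/r$, then the right-hand side of \eqref{claim} is $\lesssim\rho^2\tau\|H\|_\HS^2$, which gives \eqref{main2}.
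\end{proof}

\begin{rem}
The proof is constructive. Draw $S$ by Wilson's algorithm \cite{Wilson,ACGM} with killing rate $1/\tau$, reject it if $|S|>r$, and form \eqref{sysr}. By Markov's inequality, each draw succeeds with probability at least $1/4$ after an adjustment of $C$. The value of $\ve_k$ is not needed. The bound \eqref{claim} holds for any $\tau$ that satisfies the second inequality in \eqref{tau} and $\mathbb P(|S|\le r)\ge1/2$. Both conditions can be checked from $\cL$ and $\mu$.
\end{rem}

For strongly connected graphs, the state can be reconstructed from an ordinary clustering.

\begin{coro}\label{cor:hard}
Let the graph be strongly connected. There exist a clustering with at most $r$ cells and characteristic matrix $\Pi$, a Laplacian $\tilde\cL$ and a stochastic matrix $\tilde W$ such that $\hat\eta=H\Pi(sI+\tilde\cL)^{-1}\tilde WF$ satisfies \eqref{main1} for all $F$ and $H$.
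\end{coro}
\begin{proof}
Here $T=T_0$. Given $S$, assign each vertex $i$ to the root $a$ with probability $T_{ia}$. Each root is assigned to itself. Let $\Pi$ be the resulting characteristic matrix. The identity \eqref{error} remains valid if $W$ is replaced by $\Pi^*=D^{-1}\Pi^TM$ while $\hL$ is kept. For fixed $v$ and $z$,
\[
\E\big[\|v-\Pi Rv\|^2\,\big|\,S\big]=V_S(v),\qquad\E\big[\|\Pi z\|^2\,\big|\,S\big]=\|z\|^2 .
\]
These replace \eqref{first} and $\|W\|\le1$, the only properties of the input factor $W$ used in \eqref{key} and \eqref{claim}. Hence $\|G-T\hat G\Pi^*\|_\Ht^2\lesssim\rho^2r\tau$ for some $S$ and $\Pi$.

Apply this to $\cL^*$, which is a Laplacian with the same $\mu$, $\kappa$ and $\ve_k$, and take adjoints. We obtain the claim with $\tilde W=T^*$ and $\tilde\cL=\hL^*$. The latter is a Laplacian because $d^T\hL=0$.
\end{proof}

\section{Lower Bounds \& Examples}\label{sec:lower}

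In this section $M=I$. We call $HT(sI+\hL)^{-1}WF$ an \emph{aggregated model} if $\hL$ is any Laplacian and $T$, $W$ are any stochastic matrices of compatible sizes. This class contains \eqref{sysr}, the models of Corollary~\ref{cor:hard}, and the projections of \cite{CS19} with positive weights. The first lemma adapts the invariant polygon argument of \cite{DD}.

\begin{lem}\label{lem:polygon}
Let $\hL$ be a Laplacian of size at most $r$, and let $\alpha,\omega>0$. If $((\alpha+\ii\omega)I+\hL)z=b$ and $\max_a|b_a|\le1$, then $U:=\max_a|z_a|\le7r/\omega$.
\end{lem}
\begin{proof}
Put $z_0=0$ and $\psi(\vartheta)=\max_{a\ge0}\Re(e^{-\ii\vartheta}z_a)\ge0$. The circle splits into at most $r+1$ arcs, on each of which one index $a$ attains the maximum. On such an arc, $\psi'=\Im(e^{-\ii\vartheta}z_a)$ and $\psi''=-\psi$.

If $a\ne0$, then $\Re(e^{-\ii\vartheta}(\hL z)_a)\ge0$, so the $a$-th equation gives $\alpha\psi-\omega\psi'\le1$. Thus $\psi'\ge-1/\omega$, which also holds if $a=0$. Since $\max\psi=U$, it follows that $\psi\ge U':=U-2\pi/\omega$ everywhere. We may assume $U'>0$.

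On an arc with right endpoint $\vartheta_+$, the equation $\psi''=-\psi$ gives $\psi'(\vartheta)\ge-1/\omega+U'(\vartheta_+-\vartheta)$. The squared lengths of the arcs sum to at least $4\pi^2/(r+1)$. Integrating around the circle, we get $0\ge-2\pi/\omega+2\pi^2U'/(r+1)$. Hence $\omega U\le2\pi+(r+1)/\pi\le7r$.
\end{proof}

\begin{thm}\label{thm:lower}
\begin{enumerate}
\item Consider the directed cycle with unit weights and $n\ge112r$ vertices. Let $k=\lceil r/2\rceil$ and $F=I$. There is a matrix $H$ with two orthonormal rows such that every aggregated model of order at most $r$ satisfies
\[
\|\eta-\hat\eta\|_\Ht\ge\frac n{4\pi}\ge\frac r{8\pi}\cdot\frac{\|H\|_\HS\|F\|\,\ve_k}{\sqrt{r+1-k}} .
\]
Its full-state error is at least $\sqrt r\,\ve_k/(4\pi)$.
\item For all $1\le k\le r$, there is a connected undirected network with $n>r$ such that, for every clustering $\Pi$ with at most $r$ cells and every transfer matrix $\Pi\Gamma$ of order at most $r$,
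\[
\|G-\Pi\Gamma\|_\Ht\ge\frac14\sqrt{\frac r{r+1-k}}\;\ve_k .
\]
\end{enumerate}
\end{thm}
\begin{proof}
1) Let $(\cL x)_j=x_j-x_{j+1}$, with indices modulo $n$, and let $\phi_j=e^{2\pi\ii j/n}$. Then $\cL\phi=(\alpha-\ii\omega)\phi$ with $\alpha=2\sin^2(\pi/n)$ and $\omega=\sin(2\pi/n)$. Also $\kappa=\omega/\alpha=\cot(\pi/n)\ge n/4$. Let $H=\sqrt{2/n}\,[\Re\phi,\ \Im\phi]^T$.

At $s=\alpha+\ii\omega$, we have $\phi^*G(s)\phi/n=1/(2\alpha)$. Lemma~\ref{lem:polygon} with $b=W\phi$ gives
\[
\frac{|\phi^*T(sI+\hL)^{-1}W\phi|}n\le\frac{7r}{\kappa\alpha}\le\frac1{4\alpha}.
\]
The row $\phi^*/\sqrt n$ is a unit combination of the rows of $H$, so $\|\eta(s)-\hat\eta(s)\|\ge1/(4\alpha)$. The Cauchy-Schwarz inequality for the Laplace transform gives $\|\eta(s)-\hat\eta(s)\|\le\|\eta-\hat\eta\|_\Ht/\sqrt{2\alpha}$. Hence $\|\eta-\hat\eta\|_\Ht\ge(8\alpha)^{-1/2}\ge n/(4\pi)$. The full-state error is no smaller, since $\|H\|=1$.

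The matrix $\cL$ is normal. Its eigenvalues have real parts $2\sin^2(\pi l/n)\ge8l^2/n^2$ for $|l|\le n/2$. Keeping the modes with $|l|<\lceil k/2\rceil$ gives
\[
\ve_k^2\le\frac{n^2}8\sum_{l\ge\lceil k/2\rceil}\frac1{l^2}\le\frac{n^2}{2k}.
\]
Both remaining inequalities follow, because $k\ge r/2$, $r+1-k\ge r/2$ and $\|H\|_\HS=\sqrt2$.

2) Put $\ell=r+1-k$, and assume first that $k\ge2\ell$. Take a tree with unit weights on $n=k+2\ell$ vertices that contains $2\ell$ disjoint stars, each with $\lfloor n/(2\ell)\rfloor\ge2$ vertices. The largest eigenvalue of a star equals its number of vertices, and adding edges does not decrease eigenvalues. Thus $\lambda_j\ge n/(4\ell)$ for $j>k$, and \eqref{undirected} gives $\ve_k^2\le4\ell^2/r$.

Let $P_\Pi$ be the orthogonal projector onto $\mathsf{im}(\Pi)$, let $\cL^\dagger$ be the pseudoinverse of $\cL$, and let $\mathbf e_{ij}=\mathbf e_i-\mathbf e_j$. In a tree with unit weights, the effective resistances $\mathbf e_{ij}^T\cL^\dagger\mathbf e_{ij}$ are at least one. Summing over the cells $\mathcal C$, we get
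\[
\|G-\Pi\Gamma\|_\Ht^2\ge\|(I-P_\Pi)G\|_\Ht^2=\sum_{\mathcal C}\frac1{2|\mathcal C|}\sum_{\substack{i,j\in\mathcal C\\i<j}}\mathbf e_{ij}^T\cL^\dagger\mathbf e_{ij}\ge\frac{n-r}4\ge\frac\ell4 .
\]
This is at least $r\ve_k^2/(16\ell)$, as required.

If $k<2\ell$, then $r<3\ell$. Take the complete graph on $2r$ vertices. By \eqref{undirected}, $\ve_r^2=1/4\ge\ve_k^2/2$, and the claim follows.
\end{proof}

\begin{rem}
In part 1), $\rho=r$, and for $n=112r$ also $\kappa\le36r$. Thus the factor $\rho$ in \eqref{main2} cannot be replaced by $o(r)$ or $o(\kappa)$. The same holds in \eqref{bound1}. Indeed, for this example $(\cD^O_{ia})^2=|\phi_i-\phi_a|^2/(n\alpha)$, so $r$ equally spaced roots give $\cD(S)\le112\sqrt2$.

Part 2) and Corollary~\ref{cor:hard} settle the clustering of undirected networks. For all $k\le r$, the worst-case ratio between the best full-state error with $r$ cells and $\ve_k$ is $\sqrt{r/(r+1-k)}$, up to absolute constants.
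\end{rem}

The last example shows that the Petrov-Galerkin models of \cite{CS19} cannot satisfy \eqref{main1}, however the clustering is chosen.

\begin{exm}\label{ex:path}
Consider the undirected path with unit weights, $F=H=I$ and $r\le n/8$. The projection allowed by \cite[Theorem 5]{CS19} has the reduced Laplacian $(\Pi^T\Pi)^{-1}\Pi^T\cL\Pi$.

Let $x\in\mathsf{im}(\Pi)$ have mean zero and $\max x-\min x=1$. Every gap between consecutive values of $x$ is crossed by an edge, so $x^T\cL x\ge1/r$. Also $\|x\|^2\le n/4$. Hence the nonzero reduced eigenvalues are at least $4/(nr)$, whereas $\lambda_2\le\pi^2/n^2$. Comparing the two responses to the unit eigenvector of $\lambda_2$ gives
\[
\|\eta-\hat\eta\|_\Ht\ge\frac n{\pi\sqrt2}-\sqrt{\frac{nr}8}\ge\frac n{10}
\]
for every clustering. On the other hand, $\lambda_j\ge4(j-1)^2/n^2$ and \eqref{undirected} give $\ve_k^2\le n^2/(4k)$. Corollary~\ref{cor:hard} with $k=\lceil r/2\rceil$ therefore yields a clustered network with error $\lesssim n/\sqrt r$.
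\end{exm}

\section{Conclusion}\label{sec:con}

Soft clustering reduces a weakly connected network to any order $r\ge m$ with a finite $\Ht$ error, without a clusterability condition. With randomly selected roots, the error is bounded by that of the best unstructured model times a factor that depends only on the two orders and can be improved when the sector constant is small. This factor is optimal for the clustering of undirected networks, and the dependence on $\rho=\min\{\kappa,r\}$ is optimal in \eqref{bound1} and \eqref{main2}. One gap remains. For the full-state error of a directed network, we have proved the factor $\rho$ in \eqref{main1}, while the directed cycle shows only that $\sqrt\rho$ is necessary.

\end{document}
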